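\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PN}{\mathscr{P}_N}
\newcommand{\one}{\mathsf{1}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bX}{\mathbf{X}}

\begin{document}

\title[Gateways between Laguerre and Meixner processes]{A short proof of the gateways between Laguerre and Meixner processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kawamoto and Shibukawa proved that, at every inverse temperature $2\theta\ge1$, the Laguerre process and the Meixner process are intertwined in both directions.
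We give a short proof of their theorem.
The Pieri formulae for Jack polynomials intertwine the generators, and uniqueness for the forward equation of the discrete process then yields both relations between the semigroups.
The proof needs no orthogonal polynomials, hypergeometric series, integral transforms or moment estimates.
It also applies to the non-stationary processes.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Gateways between diffusions and Markov chains}
A Markov kernel $\Lambda$ intertwines two Markov semigroups $\{T_t\}_{t\ge0}$ and $\{T'_t\}_{t\ge0}$ if
\[
T_t\Lambda=\Lambda T'_t\qquad(t\ge0).
\]
Such relations underlie the theory of Markov functions \cite{RoP81} and strong stationary duality \cite{DiF90}.
When one state space is continuous and the other is discrete, Miclo and Patie \cite{MiP19} speak of a gateway.

In the basic example, the Poisson kernel links the one-dimensional Laguerre diffusion to a linear birth and death chain \cite{BoO13,MiP19}.
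Assiotis \cite{Ass19} lifted this to $N$ particles at inverse temperature $2$ by means of the Karlin--McGregor formula.
Recently, Kawamoto and Shibukawa \cite{KaS26} found the right kernels for every inverse temperature $2\theta\ge1$ and proved gateways in both directions.
The purpose of this paper is to give a simpler proof of their result.

\subsection{The two processes}
Throughout, we fix $N\ge1$, $\theta\ge1/2$ and $\alpha>0$, and we put $a=\theta(\alpha+N-1)$.
The state spaces are
\[
W=\{x\in\R^N\,;\,0\le x_1\le\dots\le x_N\},\qquad
\PN=\{\lambda\in\Z^N\,;\,\lambda_1\ge\dots\ge\lambda_N\ge0\}.
\]
We write $|x|=x_1+\dots+x_N$ and $\one=(1,\dots,1)$, and $e_i$ is the $i$-th unit vector.

The Laguerre process $\sX_t=(X^1_t,\dots,X^N_t)$ is the solution in $W$ of
\begin{equation}\label{e:sde}
dX^i_t=\sqrt{2X^i_t}\,dB^i_t-X^i_t\,dt+\theta\Big(\alpha+\sum_{j\ne i}\frac{2X^i_t}{X^i_t-X^j_t}\Big)dt,
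\end{equation}
where the $B^i$ are independent Brownian motions.
From every point of $W$ there is a unique strong solution, which does not explode and has distinct coordinates at all positive times.
This fact goes back to Graczyk and Ma{\l}ecki \cite[Corollary 6.5]{GrM14} and is part of the setting of \cite{KaS26}.
We denote the semigroup by $\{\sT_t\}_{t\ge0}$.

For $\lambda\in\PN$, set $\ell_i=\lambda_i+\theta(N-i)$ and
\[
h^\pm_i(\lambda)=\prod_{j\ne i}\Big(1\pm\frac{\theta}{\ell_i-\ell_j}\Big),\qquad
b_i(\lambda)=(\ell_i+\theta\alpha)h^+_i(\lambda),\qquad
d_i(\lambda)=\ell_i\,h^-_i(\lambda).
\]
These numbers are non-negative because $|\ell_i-\ell_j|\ge\theta$.
Moreover, $b_i(\lambda)=0$ if $\lambda+e_i\notin\PN$, and $d_i(\lambda)=0$ if $\lambda-e_i\notin\PN$.
Terms indexed by a vector outside $\PN$ are always omitted from sums.
The Meixner process $\bX_t$ with parameter $\sigma>0$ is the Markov chain on $\PN$ whose only jump rates are
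\begin{equation}\label{e:Q}
Q_\sigma(\lambda,\lambda+e_i)=\sigma\,b_i(\lambda),\qquad
Q_\sigma(\lambda,\lambda-e_i)=(1+\sigma)\,d_i(\lambda).
\end{equation}
The diagonal of $Q_\sigma$ is chosen so that each row sums to zero.
This chain does not explode (Lemma~\ref{l:rates}), and we denote its semigroup by $\{\bT_{\sigma,t}\}_{t\ge0}$.

\subsection{The argument in one variable}
Let $N=1$, so that the diffusion has generator $\sA=x\partial_x^2+(a-x)\partial_x$.
The Poisson weights $f_n(x)=e^{-\sigma x}(\sigma x)^n/n!$ satisfy
\[
\sA f_n=\sigma(n-1+a)f_{n-1}+(1+\sigma)(n+1)f_{n+1}-\big(\sigma(n+a)+(1+\sigma)n\big)f_n .
\]
Every function here is bounded.
Hence, by It\^o's formula, the probability vector $(\E_x[f_n(\sX_t)])_{n\ge0}$ solves the forward equation of the Meixner process.
For a non-explosive chain, such a solution is determined by its initial value.
This proves the gateway from the diffusion to the chain.

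\subsection{Main result}
Let $\Phi_\lambda$ and $\Psi_\lambda$ be the two normalisations of the Jack polynomial recalled in Section~\ref{s:jack}.
Put $(a)_\lambda=\prod_{i=1}^N\prod_{k=0}^{\lambda_i-1}(a-\theta(i-1)+k)>0$, and let
\begin{equation}\label{e:w}
w(x)=\frac1Z\,e^{-|x|}\prod_{i}x_i^{\theta\alpha-1}\prod_{i<j}(x_j-x_i)^{2\theta},
\end{equation}
where $Z$ makes $w$ a probability density on $W$.
For $x\in W$ and $\lambda\in\PN$, define
\[
\Lambda_\sigma(x,\lambda)=\Psi_\lambda(\sigma x)\,e^{-\sigma|x|},\qquad
\Lambda^*_\sigma(\lambda,dx)=g_{\sigma,\lambda}(x)\,w(x)\,dx,
\]
where
\begin{equation}\label{e:g}
g_{\sigma,\lambda}(x)=(1+\sigma)^{|\lambda|+aN}\,\frac{\Phi_\lambda(x)}{(a)_\lambda}\,e^{-\sigma|x|}.
\end{equation}

\begin{theorem}[{Kawamoto and Shibukawa \cite[Theorem 1.1]{KaS26}}]\label{t:main}
Let $N\ge1$, $\theta\ge1/2$ and $\alpha,\sigma>0$.
Then $\Lambda_\sigma$ and $\Lambda^*_\sigma$ are Markov kernels, and for every $t\ge0$,
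\begin{align}
\sT_t\,\Lambda_\sigma&=\Lambda_\sigma\,\bT_{\sigma,t},\label{e:gate1}\\
\bT_{\sigma,t}\,\Lambda^*_\sigma&=\Lambda^*_\sigma\,\sT_t.\label{e:gate2}
\end{align}
\end{theorem}

In \cite{KaS26}, the discrete states are written as integer vectors $\mathbf{x}$ with $0\le x_1<\dots<x_N$.
The relabelling $\lambda_{N+1-i}=x_i-i+1$ turns their rates $q^N_{\theta,\alpha}(\mathbf{x},\mathbf{x}\pm e_i)$ into $b_{N+1-i}(\lambda)$ and $d_{N+1-i}(\lambda)$.
It turns their kernels $\Lambda^N_{\theta,\sigma}$ and $\Lambda^{*,N}_{\theta,\alpha,\sigma}$ into $\Lambda_\sigma$ and $\Lambda^*_\sigma$.

The only earlier proof for general $\theta$ that we know is the original one.
It shows that the kernels exchange the multivariate Laguerre and Meixner polynomials, using hypergeometric generating functions and a generalised Laplace transform from \cite{BaF97}.
It then bounds exponential moments of both processes and both kernels, and concludes, following \cite{RaS18}, by the multidimensional moment problem.

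None of these steps is needed here.
Instead of the unbounded eigenfunctions, we use as test functions the entries $\Lambda_\sigma(\cdot,\lambda)$ of the kernel itself, so that \eqref{e:gate1} follows as in one variable.
For \eqref{e:gate2}, we apply the same argument to the kernel $\Lambda^*_\sigma\Lambda_\tau$ between two Meixner processes, and then cancel $\Lambda_\tau$.
Thus all uniqueness questions are settled on the discrete side, and the diffusion enters only through It\^o's formula.
In particular, neither its reversibility nor its Feller property is assumed.

Several ingredients come from earlier work.
For $N=1$, Miclo and Patie \cite{MiP19} intertwine the generators on polynomials times exponentials; they pass to the semigroups through self-adjoint extensions, and reverse the gateway by taking adjoints.
Products of the two kernels appear in \cite{MiP19,Ass19}, where their commutation with the semigroups is a consequence of the gateways; we use the opposite implication.
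The computation in Proposition~\ref{p:gen} is essentially the one by which \cite[Section 3.4]{KaS26} derives the difference equation for the Meixner polynomials, and the detailed balance relation is in \cite[Section 5.1]{KaS26}.
We prove both below.
The use of commutators with the Jack operator is standard; see \cite{BaF97}, and \cite{Pet13} for the underlying $\mathfrak{sl}_2$ structure.
Zhou and Zhou \cite{ZhZ26} use such commutators to obtain a pure death dual for a diffusion on the Thoma simplex.
Finally, Lemma~\ref{l:crit} is a form of Feller's minimality theorem \cite{Fel40}, and deducing an intertwining from uniqueness for Kolmogorov's equations is a familiar device; compare \cite{Fil92,Kur98}.

\subsection{Organisation of the paper}
Section~\ref{s:jack} lists the classical facts about Jack polynomials that we quote.
Section~\ref{s:chain} gives a criterion for intertwining with a Markov chain.
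Section~\ref{s:gate} contains the proof of Theorem~\ref{t:main} and a remark on the non-stationary case.

\section{Preliminaries on Jack polynomials}\label{s:jack}
Write $\partial_i=\partial/\partial x_i$ and
\[
E_k=\sum_i x_i^k\partial_i,\qquad
D_k=\sum_i x_i^k\partial_i^2+2\theta\sum_i\sum_{j\ne i}\frac{x_i^k}{x_i-x_j}\partial_i .
\]
The monic Jack polynomials $P_\lambda$, $\lambda\in\PN$, form a basis of the symmetric polynomials in $N$ variables.
Each $P_\lambda$ is homogeneous of degree $|\lambda|$, has non-negative coefficients, and satisfies
\begin{equation}\label{e:eig}
D_2P_\lambda=\varepsilon_\lambda P_\lambda,\qquad
\varepsilon_\lambda=\sum_i\lambda_i\big(\lambda_i-1+2\theta(N-i)\big);
\end{equation}
see \cite{Sta89} or \cite[Chapter VI.10]{Mac95}, where the parameter is $1/\theta$.
We set
\[
\Phi_\lambda=\frac{P_\lambda}{P_\lambda(\one)},\qquad
\Psi_\lambda=\frac{P_\lambda}{\prod_{(i,j)\in\lambda}\big(\lambda_i-j+\theta(\lambda'_j-i)+1\big)},
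\]
where $\lambda'$ is the conjugate partition.
The last denominator is the hook product denoted by $P^{\theta,\mathrm{ip}}_\lambda(\lambda+\theta\delta)$ in \cite{KaS26}.

We also need the one-box Pieri formulae of Stanley \cite[Theorem 6.1]{Sta89} and Lassalle \cite{Las98}, which are recorded in these normalisations in \cite[Section 1]{Shi20}:
\begin{align}
|x|\,\Phi_\lambda&=\sum_i h^+_i(\lambda)\,\Phi_{\lambda+e_i},\label{e:up}\\
|x|\,\Psi_\lambda&=\sum_i d_i(\lambda+e_i)\,\Psi_{\lambda+e_i},\label{e:upPsi}\\
E_0\Phi_\lambda&=\sum_i d_i(\lambda)\,\Phi_{\lambda-e_i}.\label{e:down}
\end{align}
Nothing else about Jack polynomials is used.
Directly from the definitions, whenever $\lambda$ and $\lambda+e_i$ lie in $\PN$,
\begin{equation}\label{e:step}
\varepsilon_{\lambda+e_i}-\varepsilon_\lambda=2\ell_i,\qquad
(a)_{\lambda+e_i}=(\ell_i+\theta\alpha)\,(a)_\lambda .
\end{equation}

\section{Generalities on Markov chains}\label{s:chain}
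Let $Q$ be the rate matrix of a non-explosive Markov chain on a countable set $S$, with semigroup $\{\bT_t\}_{t\ge0}$.
Assume that each column of $Q$ has finitely many non-zero entries.

\begin{lemma}\label{l:crit}
Let $Y$ be a right-continuous adapted process in a metric space, started at a point $y$, and let $K$ be a Markov kernel from that space to $S$.
Suppose that, for every $\nu\in S$,
\begin{equation}\label{e:mart}
K(Y_t,\nu)-\int_0^t(KQ)(Y_s,\nu)\,ds
\end{equation}
is a local martingale.
Then $\E[K(Y_t,\nu)]=(K\bT_t)(y,\nu)$ for all $t\ge0$ and $\nu\in S$.
\end{lemma}

\begin{proof}
Since $0\le K\le1$ and the columns of $Q$ are finitely supported, the process \eqref{e:mart} is bounded on bounded time intervals.
It is therefore a martingale, and the probability vectors $u_t=\E[K(Y_t,\cdot)]$ satisfy $u_t(\nu)=u_0(\nu)+\int_0^t(u_sQ)(\nu)\,ds$.
With $q_\nu=-Q(\nu,\nu)$, variation of constants gives
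\begin{equation}\label{e:fwd}
u_t(\nu)=e^{-q_\nu t}u_0(\nu)+\int_0^te^{-q_\nu(t-s)}\sum_{\mu\ne\nu}u_s(\mu)Q(\mu,\nu)\,ds .
\end{equation}

Start the chain with law $u_0=K(y,\cdot)$, and let $v^n_t(\nu)$ be the probability that at time $t$ it is at $\nu$ and has made fewer than $n$ jumps.
Then $v^0=0$.
Decomposing at the last jump shows that $v^{n+1}_t(\nu)$ is the right-hand side of \eqref{e:fwd} with $v^n_s$ in place of $u_s$ under the integral.
By induction, $u_t\ge v^n_t$ for all $n$, and so $u_t\ge u_0\bT_t$.
Both vectors have total mass $1$, so they are equal.
\end{proof}

\section{Gateways for the Laguerre and Meixner processes}\label{s:gate}
It is convenient to define $Q_\sigma$, $g_{\sigma,\lambda}$ and $\Lambda^*_\sigma$ also for $\sigma=0$, by the same formulae.

\subsection{Generators}
We first compute the total jump rate.

\begin{lemma}\label{l:rates}
For $\lambda\in\PN$, we have $\sum_id_i(\lambda)=|\lambda|$ and $\sum_ib_i(\lambda)=|\lambda|+aN$.
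In particular,
\begin{equation}\label{e:diag}
-Q_\sigma(\lambda,\lambda)=(1+2\sigma)|\lambda|+\sigma aN,
\end{equation}
and the Meixner process does not explode.
\end{lemma}

\begin{proof}
By homogeneity, $(E_k\Phi_\lambda)(\one)=|\lambda|$ for every $k$.
Evaluating \eqref{e:down} and \eqref{e:up} at $\one$ thus gives $\sum_id_i(\lambda)=|\lambda|$ and $\sum_ih^+_i(\lambda)=N$.
Next, apply $\frac12(D_2-\varepsilon_\lambda)$ to \eqref{e:up}.
Since $D_2|x|=2\theta(N-1)|x|$, the product rule, \eqref{e:eig} and \eqref{e:step} give
\[
E_2\Phi_\lambda+\theta(N-1)|x|\,\Phi_\lambda=\sum_i\ell_i\,h^+_i(\lambda)\,\Phi_{\lambda+e_i}.
\]
At $\one$, this reads $\sum_i\ell_ih^+_i(\lambda)=|\lambda|+\theta N(N-1)$.
Adding $\theta\alpha N$ gives the formula for $\sum_ib_i(\lambda)$.

By \eqref{e:diag}, the total rate after $k$ jumps is at most $C(k+1)$, where $C$ depends only on the parameters and the initial state.
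As $\sum_k1/(k+1)=\infty$, there is no explosion.
\end{proof}

The differential operator associated with \eqref{e:sde} is
\[
\sA=\sL-E_1,\qquad\text{where }\sL=D_1+\theta\alpha E_0 .
\]
Identities involving $\sA$ are understood at points with distinct coordinates.

\begin{proposition}\label{p:gen}
For every $\lambda\in\PN$,
\begin{align}
\sA\,g_{\sigma,\lambda}&=\sum_\mu Q_\sigma(\lambda,\mu)\,g_{\sigma,\mu}&&(\sigma\ge0),\label{e:Ag}\\
\sA\,\Lambda_\sigma(\cdot,\lambda)&=\sum_\mu\Lambda_\sigma(\cdot,\mu)\,Q_\sigma(\mu,\lambda)&&(\sigma>0).\label{e:AL}
\end{align}
\end{proposition}

\begin{proof}
Since $E_0$ annihilates each $x_i-x_j$, we have $E_0D_2-D_2E_0=2D_1$.
Hence \eqref{e:eig}, \eqref{e:down} and \eqref{e:step} give $D_1\Phi_\lambda=\sum_i(\ell_i-1)d_i(\lambda)\Phi_{\lambda-e_i}$.
By \eqref{e:up}, \eqref{e:down} and \eqref{e:step}, the polynomials $F_\lambda=\Phi_\lambda/(a)_\lambda$ therefore satisfy
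\begin{equation}\label{e:three}
\sL F_\lambda=\sum_id_i(\lambda)F_{\lambda-e_i},\qquad
|x|F_\lambda=\sum_ib_i(\lambda)F_{\lambda+e_i},\qquad
E_1F_\lambda=|\lambda|F_\lambda .
\end{equation}
From $\sA(uv)=u\,\sA v+v\,\sA u+2\sum_ix_i\,\partial_iu\,\partial_iv$ and $\sA|x|=aN-|x|$, we get
\begin{equation}\label{e:conj}
\sA\big(e^{-\sigma|x|}F_\lambda\big)
=e^{-\sigma|x|}\big(\sL+\sigma(1+\sigma)|x|-(1+2\sigma)E_1-\sigma aN\big)F_\lambda .
\end{equation}
Insert \eqref{e:three} and multiply by $(1+\sigma)^{|\lambda|+aN}$.
The result is
\[
\sA g_{\sigma,\lambda}
=(1+\sigma)\sum_id_i(\lambda)g_{\sigma,\lambda-e_i}+\sigma\sum_ib_i(\lambda)g_{\sigma,\lambda+e_i}
-\big((1+2\sigma)|\lambda|+\sigma aN\big)g_{\sigma,\lambda},
\]
which is \eqref{e:Ag} by \eqref{e:diag}.

Now let $\sigma>0$.
Since $\Psi_\lambda=\Psi_\lambda(\one)\Phi_\lambda$, we have
\begin{equation}\label{e:pi}
\Lambda_\sigma(\cdot,\lambda)=\pi(\lambda)\,g_{\sigma,\lambda},\qquad
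\pi(\lambda)=\frac{\sigma^{|\lambda|}(a)_\lambda\Psi_\lambda(\one)}{(1+\sigma)^{|\lambda|+aN}} .
\end{equation}
Comparing coefficients in \eqref{e:up} and \eqref{e:upPsi} gives $\Psi_\lambda(\one)h^+_i(\lambda)=\Psi_{\lambda+e_i}(\one)d_i(\lambda+e_i)$.
By \eqref{e:step}, this is the detailed balance relation $\pi(\lambda)Q_\sigma(\lambda,\mu)=\pi(\mu)Q_\sigma(\mu,\lambda)$.
Multiplying \eqref{e:Ag} by $\pi(\lambda)$ therefore yields \eqref{e:AL}.
\end{proof}

\subsection{Properties of the kernels}
The relation for $\Lambda^*_\sigma$ at the level of generators comes from an integration by parts.

\begin{lemma}\label{l:ibp}
Let $\sigma,\tau\ge0$, and let $f$ be $e^{-\tau|x|}$ times a symmetric polynomial.
Then $\Lambda^*_\sigma\sA f=Q_\sigma\Lambda^*_\sigma f$.
\end{lemma}

\begin{proof}
By \eqref{e:w}, we have $w\,\sA f=\sum_i\partial_i(x_iw\,\partial_if)$ in the interior of $W$.
With the other coordinates fixed, $x_i$ ranges over $(x_{i-1},x_{i+1})$, where $x_0=0$ and $x_{N+1}=\infty$.
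The function $x_iw$ tends to $0$ at both ends of this interval, exponentially fast at $\infty$.
Since $2\theta\ge1$, both $w$ and $|\partial_i(x_iw)|$ are bounded by a polynomial times $e^{-|x|}\prod_kx_k^{\theta\alpha-1}$, so all terms below are integrable.
Integrating by parts twice, with $g=g_{\sigma,\lambda}$, we obtain
\[
\int_Wg\,(\sA f)\,w\,dx=-\sum_i\int_Wx_i\,\partial_if\,\partial_ig\;w\,dx=\int_Wf\,(\sA g)\,w\,dx .
\]
The claim now follows from \eqref{e:Ag}.
\end{proof}

\begin{lemma}\label{l:markov}
For $\sigma>0$, the kernels $\Lambda_\sigma$ and $\Lambda^*_\sigma$ are Markov.
\end{lemma}

\begin{proof}
Both are non-negative because $P_\lambda\ge0$ on $W$.
Put $S_n=\sum_{|\lambda|=n}\Psi_\lambda$.
By \eqref{e:upPsi} and Lemma~\ref{l:rates}, $|x|S_n=(n+1)S_{n+1}$.
Hence $S_n=|x|^n/n!$, and $\Lambda_\sigma(x,\cdot)$ has mass $1$.

The substitution $y=(1+\sigma)x$ shows that $M(\lambda)=\Lambda^*_\sigma(\lambda,W)$ does not depend on $\sigma\ge0$.
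Lemma~\ref{l:ibp} with $\sigma=0$ and $f=1$ gives $|\lambda|M(\lambda)=\sum_id_i(\lambda)M(\lambda-e_i)$.
Since $M(0)=1$ and $\sum_id_i(\lambda)=|\lambda|$, induction on $|\lambda|$ gives $M\equiv1$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:main}}
The kernels are Markov by Lemma~\ref{l:markov}.
Start $\sX$ at any point of $W$, and let $f=\Lambda_\sigma(\cdot,\nu)$, which is a smooth function on $\R^N$.
By It\^o's formula, $f(\sX_t)-\int_0^t\sA f(\sX_s)\,ds$ is a local martingale.
By \eqref{e:AL}, $\sA f(\sX_s)=(\Lambda_\sigma Q_\sigma)(\sX_s,\nu)$ for $s>0$.
Lemma~\ref{l:crit} with $Y=\sX$, $K=\Lambda_\sigma$ and $Q=Q_\sigma$ gives \eqref{e:gate1}.

For \eqref{e:gate2}, take any $\tau>0$ and consider the Markov kernel $K=\Lambda^*_\sigma\Lambda_\tau$ on $\PN$.
Lemma~\ref{l:ibp} with $f=\Lambda_\tau(\cdot,\nu)$, followed by \eqref{e:AL}, gives
\[
Q_\sigma K=\Lambda^*_\sigma\,\sA\,\Lambda_\tau=KQ_\tau .
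\]
Let $\bX$ be the Meixner process with parameter $\sigma$, started at $\lambda$.
Since it does not explode, Dynkin's formula shows that $K(\bX_t,\nu)-\int_0^t(Q_\sigma K)(\bX_s,\nu)\,ds$ is a local martingale.
Lemma~\ref{l:crit} with $Y=\bX$ and $Q=Q_\tau$ gives $\bT_{\sigma,t}K=K\bT_{\tau,t}$.
Together with \eqref{e:gate1} for the parameter $\tau$, this yields
\[
\bT_{\sigma,t}\,\Lambda^*_\sigma\,\Lambda_\tau
=\Lambda^*_\sigma\,\Lambda_\tau\,\bT_{\tau,t}
=\Lambda^*_\sigma\,\sT_t\,\Lambda_\tau .
\]
Thus the probability measures $(\bT_{\sigma,t}\Lambda^*_\sigma)(\lambda,\cdot)$ and $(\Lambda^*_\sigma\sT_t)(\lambda,\cdot)$ give the same integral to $e^{-\tau|x|}p(x)$, for every $\tau>0$ and every symmetric polynomial $p$.

These functions span an algebra of continuous functions on $W$ vanishing at infinity.
It contains the positive function $e^{-|x|}$.
It separates points, because an ordered vector is determined by its elementary symmetric polynomials.
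By the Stone--Weierstrass theorem it is dense in $C_0(W)$, so the two measures coincide.
This proves \eqref{e:gate2}.
\qed

\begin{remark}
The same proof gives gateways for the non-stationary processes, which \cite{KaS26} announces for a sequel; the case $\theta=\sigma=1$ is \cite[Theorem 1.4]{Ass19}.
Delete the term $-X^i_t\,dt$ from \eqref{e:sde}.
The new equation is solved by $(1+t)\sX_{\log(1+t)}$, and $\sA$ becomes $\sL$.
For $\sigma>0$, replace $1+\sigma$ by $\sigma$ in \eqref{e:Q}, \eqref{e:g} and \eqref{e:pi}, and delete the factor $e^{-|x|}$ from \eqref{e:w}, keeping the constant $Z$.

Then \eqref{e:diag} and \eqref{e:conj} hold with $2\sigma$ and $\sigma^2$ in place of $1+2\sigma$ and $\sigma(1+\sigma)$, so Proposition~\ref{p:gen} remains true.
Lemma~\ref{l:ibp} remains true for $\sigma>0$, since $g_{\sigma,\lambda}$ now supplies the decay at infinity.
The new measure $\Lambda^*_\sigma(\lambda,\cdot)$ is a dilation of the old one, so it has mass $1$.
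The proof of \eqref{e:gate1} and \eqref{e:gate2} then applies without change.
\end{remark}

\end{document}
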